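\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\wh}{\widehat}
\newcommand{\pt}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}
\def\ol#1{{\overline{#1}}}
\def\ii{\sqrt{-1}}
\def\wp{Weil-Pe\-ters\-son }
\def\fn{Fenchel-Nielsen }
\def\tei{Teichm\"uller }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Wolpert's Formula for Arbitrary Weights]{Wolpert's Formula for All Cone Angles Less Than $2\pi$}
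\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For weighted punctured Riemann surfaces with arbitrary weights in $(0,1]$, global length and twist coordinates on the \tei space are constructed, in which the \wp form is the \fn form and Dehn twists act in the classical way. Geodesic pants decompositions need not exist in this range, and the holonomy need not determine the surface. The method is to replace short geodesics by closed curves of constant curvature, whose isoperimetric deficits generate the twists, and to deform the weights while keeping these deficits fixed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In the 1980s Wolpert \cite{W1,W2} discovered that the K\"ahler form of the \wp metric equals $\sum d\ell^i\wedge d\tau^i$ in the \fn coordinates of any pants decomposition. Axelsson and Schumacher \cite{AS} derived this formula from integrals along closed geodesics. In this way they extended it to hyperbolic metrics with cone angles $2\pi(1-a_j)$, where the weights $a_j$ lie in $[1/2,1]$. This is the range in which \fn coordinates are available \cite{TWZ}.

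The \wp form itself exists for all weights in $(0,1]$, by work of Takhtajan and Zograf \cite{TZ} for spheres and of Schumacher and Trapani \cite{ST} in general. For cone angles in $(0,2\pi)$, Mondello \cite{Mo} identified it with Goldman's form and computed its Poisson structure in local coordinates given by lengths of arcs. Its cohomology class and volume were determined by Anagnostou, Mullane and Norbury \cite{AN,AMN}. Two facts stand in the way of a global formula of Wolpert's type. If a cone angle exceeds $\pi$, a simple closed curve need not be isotopic to a smooth geodesic. Moreover, if $a_j+a_k<1$ for some $j\ne k$, the holonomy map is not injective \cite{Mo}, so that no functions of the holonomy can serve as global coordinates.

Our aim is to remove the restriction on the weights. Let $\Sigma$ be a closed oriented surface of genus $p$ with punctures $q_1,\ldots,q_n$. Let $\cT$ be its \tei space, of complex dimension $N=3p-3+n\geq1$. We fix weights $\ba=(a_1,\ldots,a_n)$ with
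\begin{equation}\label{eq:weights}
0<a_j\le 1,\qquad 2p-2+\sum a_j>0,
\end{equation}
and denote the corresponding \wp form by $\omega^{WP}_\ba$. A {\it curve} will be an isotopy class of simple closed curves in the punctured surface which do not bound a disk with at most one puncture.

\begin{theorem}\label{th:main}
For all weights \eqref{eq:weights} and every pants decomposition $P=\{\gamma_1,\ldots,\gamma_N\}$ there is a $C^\infty$ diffeomorphism
$(\ell,\tau):\cT\to\R_{>0}^N\times\R^N$ such that
\begin{equation}\label{eq:main}
\omega^{WP}_\ba=\sum_{i=1}^N d\ell^i\wedge d\tau^i,
\end{equation}
and such that the Dehn twist along $\gamma_i$ replaces $\tau^i$ by $\tau^i+\ell^i$ and fixes the other coordinates.
\end{theorem}

The range of weights cannot be enlarged: at $a_j=0$ the form degenerates \cite[Section~3]{ST}, and for negative weights the defining $L^2$-integrals diverge. The substitutions $(\log\ell^i,\ell^i\tau^i)$ and $(2\pi)^{-1/2}\ell^i\exp(2\pi\ii\,\tau^i/\ell^i)$ yield the following consequence.

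\begin{corollary}
For all weights, $(\cT,\omega_\ba^{WP})$ is symplectomorphic to the standard space $\R^{2N}$. Its quotient by the Dehn twists along $P$ is symplectomorphic to the open subset $(\C^*)^N$ of $\C^N$.
\end{corollary}

Note that McDuff's theorem on K\"ahler manifolds of nonpositive curvature \cite{McD} does not apply here, since the \wp metrics are not complete.

We turn to the geometric meaning of the coordinates. We call $P$ {\it geodesic} on a surface if it is represented by disjoint closed geodesics which avoid the punctures. On such surfaces the classical lengths and twists are defined. The length vectors that occur form a set $\Lambda=\wh\Lambda\cap\R^N_{>0}$, where the relatively open set $\wh\Lambda\subset[0,\infty)^N$ is given by the explicit inequalities \eqref{eq:Lambda}.

The set $\Lambda$ may be empty, and then another kind of length is needed. A curve $\gamma$ is {\it light} if it bounds a disk $D$ whose punctures have total weight $a(D)\le1$. By \eqref{eq:weights} this disk is unique. We put
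\begin{equation}\label{eq:kappa}
\kappa_\gamma=2\pi(1-a(D))\ \text{ for light $\gamma$},\qquad \kappa_\gamma=0\ \text{ otherwise}.
\end{equation}
We write $\beta\succ\gamma$ if $\beta$ is light and $\gamma\neq\beta$ lies in its disk. This is a partial order, whose chains have at most $n+1$ elements. Finally, $\lambda_\gamma$ denotes the geodesic length of $\gamma$ in the {\it complete} hyperbolic metric of the punctured surface.

\begin{theorem}\label{th:geom}
Given a compact set $E\subset\wh\Lambda$, the coordinates in Theorem~\ref{th:main} can be chosen with the following two properties.
\begin{itemize}
\item[(a)] They are the classical \fn coordinates at all surfaces on which $P$ is geodesic with length vector in $E$.
\item[(b)] For every $\eta>0$ there is a $\delta>0$ such that the following holds wherever $\lambda_{\gamma_i}<\delta$ and $\lambda_\beta>\eta$ for all $\beta\succ\gamma_i$. The class $\gamma_i$ contains a loop of constant geodesic curvature for the conical metric, whose length $L$ and total geodesic curvature $K$ satisfy
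\begin{equation}\label{eq:deficit}
(\ell^i)^2=L^2-K^2+\kappa_{\gamma_i}^2,
\end{equation}
and $\ell^i\,\pt/\pt\tau^i$ is the twist along this loop with speed $L$.
\end{itemize}
\end{theorem}

For a light curve which encloses the area $A$, the right-hand side of \eqref{eq:deficit} is the isoperimetric deficit $L^2-2\kappa_{\gamma_i}A-A^2$. For any other curve it is the squared translation length of the holonomy.

One would like to have (a) on all of $\Lambda$. This is impossible in general:

\begin{theorem}\label{th:sharp}
Let $p\geq2$ and $a_1,a_2<1/2$. Then there is a pants decomposition with $\Lambda\neq\emptyset$ whose classical \fn coordinates do not extend to a homeomorphism $\cT\to\R^N_{>0}\times\R^N$.
\end{theorem}

Outside the regions in Theorem~\ref{th:geom} our coordinates depend on choices. In particular, we do not claim that $\ell^i$ is independent of the other curves of $P$ there.

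The proof applies Moser's method \cite{Mos} to a path of weights which starts in the range of \cite{AS}. The difficulty is that the Moser flow might leave $\cT$ in finite time, either by pinching a curve or by escaping to infinity. We extend the two integral formulas of \cite{AS} from geodesics to curves of constant curvature, so that the quantities \eqref{eq:deficit} become Hamiltonians of twists. Then we construct a flow which conserves these quantities for all short curves at once and has linear growth on the thick parts of $\cT$.

\section{Families of conical metrics}\label{sec:fam}
Every $X\in\cT$ carries a unique conformal metric $g$ of curvature $-1$ with cone angle $2\pi(1-a_j)$ at $q_j$, where angle zero means a cusp \cite{He,McO,Tr}. Let $X'$ be the complement of the punctures. A tangent vector of $\cT$ has a unique {\it harmonic} representative $\ol\varphi/g$, where $\varphi$ is a holomorphic quadratic differential with at most simple poles at the punctures. For any Beltrami differential $\nu$ representing a second tangent vector, the \wp inner product and form are
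$$
\langle\nu,\ol\varphi/g\rangle=\int_X\nu\varphi\,dx\,dy,\qquad \omega^{WP}_\ba=-2\operatorname{Im}\langle\cdot,\cdot\rangle .
$$

Put $b_j=a_j$ if $a_j>1/2$, and $b_j=3/4$ otherwise. Let $\ba(t)$, $t\in I=[0,1]$, run smoothly and monotonically through the segment from $\ba(0)=\mathbf b$ to $\ba(1)=\ba$. Thus $a_j(t)\geq a_j$, and the set of cusps does not change. We write $g_t$, $\omega_t$, $a_t(D)$ and $\kappa_\gamma(t)$ for the objects belonging to $\ba(t)$. The order $\succ$ always refers to $\ba$.

There are finitely many points of the segment at which a non-constant sum of weights equals one. We let all derivatives of $\ba(t)$ vanish at these points. Then the functions $\kappa_\gamma(t)$ are smooth.

The following facts are due to Schumacher and Trapani \cite{ST} when there are no cusps. We include the argument in order to cover the mixed case.

\begin{proposition}\label{pr:smooth}
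The metrics $g_t$ on $X'$ depend smoothly on $(X,t)$, and $\omega_t$ is a smooth family of K\"ahler forms. For fixed $t$, the derivative of the metric in the direction $\ol\varphi/g$ is $2\re\varphi$, up to a Lie derivative on $X'$.
\end{proposition}

\begin{proof}
Let $s$ be a local holomorphic parameter on $\cT$. Choose holomorphic coordinates $(z,s)$ on the universal family near each puncture $\{z=0\}$, and a differentiable trivialization which respects them. Choose smooth conformal metrics $g^0(s)$ which equal $|dz|^2$ near the cone points and the standard cusp metric near the cusps. Write
$$
g_t=e^{2v}W g^0,\qquad W=\prod_{a_j<1}\rho_j^{-2a_j(t)},
$$
where $\rho_j=|z|$ near $q_j$, and $\rho_j$ is smooth and positive elsewhere and equals one near the other punctures. Then $v$ is a bounded solution of $\Delta_{g^0}v=We^{2v}+k$, with $k$ smooth and constant near the punctures.

Fix $q>1$ with $qb_j<1$ at all cone points. Let $H^m$ be the Banach space of functions on the surface minus the cusps whose $W^{m,q}$-norms on the unit balls of its universal cover are uniformly bounded. Elements of $H^2$ are bounded, and the equation defines a smooth map $(v,s,t)\mapsto \Delta v-We^{2v}-k\in H^0$ for $v\in H^2$. Its linearization is $\Delta-V$, where $V=2We^{2v}$ has a positive lower bound. For large $c$ this is a compact perturbation of the invertible operator $\Delta-\min(V,c)$. It is injective, because the square of an element of the kernel is bounded and subharmonic, hence constant. By the implicit function theorem $v\in H^2$ is smooth in $(s,t)$. So are the metrics on $X'$ and the dual inner products $\int\varphi\ol\psi/g_t$.

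The forms are closed if all weights are less than one \cite{ST}. When weights increase to one, the dual metrics converge monotonically \cite[Section~3]{ST}, hence locally uniformly by Dini's theorem. So the forms are closed in general.

Now let $s$ be one-dimensional and $g=e^U|dz|^2$, so that $U_{z\ol z}=e^U/2$. The horizontal lift of $\pt_s$ is $\pt_s+\xi\pt_z$ with $\xi=-2e^{-U}U_{s\ol z}$. It satisfies
$$
U_s+\xi U_z+\xi_z=0,\qquad \xi_{\ol z}=e^{-U}\ol\varphi,\quad\text{where }\ \varphi=-2\pt_{\ol s}\big(U_{zz}-\tfrac12U_z^2\big).
$$
Thus the derivative of $g$ along the corresponding real vector field is $2\re(\varphi\,dz^2)$. The Schwarzian $U_{zz}-U_z^2/2$ is meromorphic in $z$, and its double poles are determined by the weights. Hence $\varphi$ has at most simple poles.

By Stokes' theorem, $\ol\pt\xi$ represents $\pt_s$ provided that $\xi/z\in L^2$ near each puncture. There we have $U_s=2v_s$, with $v_s\in H^2$ and $\Delta v_s=Vv_s$. At a cusp, $\xi$ therefore has bounded hyperbolic length, which suffices. At a cone point of weight $a$ we have $|\xi/z|\le C|z|^{2a-1}|\nabla v_s|$. Here $\nabla v_s\in L^2$, and $\nabla v_s$ is bounded if $a<1/2$. The claim follows.
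\end{proof}

\section{Twists along curves of constant curvature}\label{sec:circ}
\begin{definition}
A circle is a simple closed loop $C\subset X'$ of constant geodesic curvature $k$. Its length is denoted by $L$, and $K=kL$. It is called regular if $K^2-L^2<4\pi^2$.
\end{definition}

In Fermi coordinates along a circle the metric is $dr^2+(\cosh r+k\sinh r)^2ds^2$. So $C=\{\sigma=0\}$ has a {\it round collar} with a holomorphic coordinate $w=\sigma+\ii\,\vartheta$, $\vartheta\in\R/\Z$, in which $g=e^{2u(\sigma)}|dw|^2$.

Cutting along $C$ and gluing back with a shift by $sL$ gives a hyperbolic metric with the same weights. On the collar, its marked conformal structure is the pull-back under
\begin{equation}\label{eq:shear}
w\mapsto w-\ii\,s\,\psi(\sigma),
\end{equation}
where $\psi$ increases from $0$ to $1$ across the collar. This fixes our sign convention for twists. The value $s=1$ gives the Dehn twist. If $C$ represents $\gamma$, we denote the derivative at $s=0$ by $T_\gamma$.

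For a system $M$ of disjoint curves, let $\cU_M\subset\cT\times I$ be the set of those $(X,t)$ for which $M$ is represented by disjoint regular circles of $g_t$.

\begin{lemma}\label{le:x}
The sets $\cU_M$ are open. On $\cU_\gamma$ the function $x_\gamma=\frac12(L^2-K^2)$ is smooth and does not depend on the choice of the regular circle.
\end{lemma}

\begin{proof}
The linearization of the geodesic curvature under normal variations is $-(d^2/ds^2+k^2-1)$. On functions of mean zero its eigenvalues are $(4\pi^2m^2-K^2+L^2)/L^2>0$, $m\geq1$. By the implicit function theorem, regular circles persist and vary smoothly when the metric is perturbed.

The unit tangent bundle of $X'$ is locally modeled on $PSL(2,\R)$, so it carries a flat $\mathfrak{sl}(2,\R)$-valued connection form. The holonomy along the tangent lift of $C$ is conjugate in $SL(2,\R)$ to the exponential of $\frac12\left(\begin{smallmatrix}L&-K\\K&-L\end{smallmatrix}\right)$. Its trace $2\cosh(\frac12\sqrt{L^2-K^2})$ depends only on the isotopy class of $C$, and it is strictly increasing in $L^2-K^2>-4\pi^2$.
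\end{proof}

For geodesics, the next two formulas are Theorems~1.1 and~1.2 of \cite{AS}. The resulting duality is the counterpart of Goldman's theorem on twist flows of representations \cite{Go}. The Hamiltonian $L^2/2$ of a geodesic was used by Mirzakhani \cite{Mi}, and twists along elliptic elements by Deroin and Tholozan \cite{DT}.

\begin{theorem}\label{th:dual}
Let $\varphi=\varphi(w)dw^2$ in the round collar of a regular circle, and let $\varphi_0=\int_0^1\varphi(\ii\,\vartheta)\,d\vartheta$. Then, for fixed $t$,
$$
dx_\gamma(\ol\varphi/g)=-\re\varphi_0,\qquad \langle T_\gamma,\ol\varphi/g\rangle=-\frac{\ii}2\,\varphi_0 .
$$
In particular $\omega_t(T_\gamma,\cdot)=-dx_\gamma$.
\end{theorem}

\begin{proof}
By \eqref{eq:shear}, $T_\gamma$ is represented by the Beltrami coefficient $-\frac{\ii}2\psi'(\sigma)$. The integral of $\varphi$ over $\vartheta$ does not depend on $\sigma$, which gives the second formula.

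Under a normal variation $f$ of $C$ we have $\dot L=k\int f\,ds$ and, by the Gauss-Bonnet formula, $\dot K=\int f\,ds$. Hence circles are critical points of $L^2-K^2$, where $K=\int k\,ds$ for general loops. By Proposition~\ref{pr:smooth} we may therefore keep $C$ fixed and vary the metric by $\dot g=2\re\varphi$.

The variation of $L^2-K^2$ is an integral over $C$ of a linear expression in the $1$-jet of $\dot g$, with coefficients independent of $\vartheta$. So we may replace $\varphi$ by the constant $\varphi_0$. For a metric $g_{11}d\sigma^2+2g_{12}d\sigma\,d\vartheta+g_{22}d\vartheta^2$ independent of $\vartheta$ we have
$$
L^2=g_{22},\qquad K^2=\frac{(\pt_\sigma g_{22})^2}{4(g_{11}g_{22}-g_{12}^2)}.
$$
Since $\dot g_{11}=-\dot g_{22}=2\re\varphi_0$ is constant, $K^2$ is stationary. The first formula follows.
\end{proof}

Thus $T_\gamma$ is a smooth vector field on $\cU_\gamma$, independent of the circle. Twists along disjoint circles commute and preserve these circles. They define an action of $\R^M$ on $\cU_M$ which preserves $t$, the forms $\omega_t$, and the functions $x_\gamma$, $\gamma\in M$. The lattice $\Z^M$ acts by Dehn twists. We normalize the Hamiltonians by
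$$
y_\gamma=x_\gamma+\tfrac12\kappa_\gamma(t)^2 .
$$

The following statement shows that $y_\gamma>0$. For light curves it is a case of the isoperimetric inequality of Bol and Alexandrov, and the proof is the classical comparison along normal geodesics (cf.\ \cite{BZ}).

\begin{proposition}\label{pr:iso}
On any compact surface with a conical hyperbolic metric with weights in $(0,1]$, a regular circle which represents a curve $\gamma$ satisfies $L^2-K^2+\kappa_\gamma^2>0$.
\end{proposition}

\begin{proof}
We may assume $K\geq L$. Put $\theta=\sqrt{K^2-L^2}<2\pi$. Let $B$ be the round hyperbolic cone of angle $\theta$ whose boundary has length $L$ and curvature $k$; it is a cusp if $\theta=0$. Its area is $K-\theta$. We denote its radius by $R\le\infty$.

Cut the surface along $C$, and let $Z$ be the component into which the curvature vector points. If $C$ does not separate, we close the second boundary component of $Z$ with a copy of $B$. Every point of $Z$ is joined to $C$ by a shortest path. This path is a normal geodesic of length at most the focal distance $R$. It has no cone point in its interior, because all angles are less than $2\pi$.

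For $s\in C$ let $r(s)\le R$ be the length up to which the normal geodesic from $s$ minimizes the distance to $C$. Then
$$
\area(Z)\le\int_C\int_0^{r(s)}(\cosh r-k\sinh r)\,dr\,ds\le\area(B).
$$
This already excludes the non-separating case. The function $r(s)$ is upper semicontinuous, so $\area(Z)=\area(B)$ would force $r\equiv R$. Then $Z$ would be isometric to $B$, which is excluded since $C$ represents a curve. Hence $\area(Z)<K-\theta$.

The Gauss-Bonnet formula
\begin{equation}\label{eq:GB}
K=2\pi\big(\chi(Z)-a(Z)\big)+\area(Z),
\end{equation}
in which $\chi$ is taken with the punctures filled in, now gives $2\pi(\chi(Z)-a(Z))>\theta\geq0$. So $Z$ is a disk of weight less than one, and $\kappa_\gamma>\theta$.
\end{proof}

\section{Geodesic pants decompositions}\label{sec:pants}
Consider a pair of pants whose ends are closed geodesics or punctures, at least one being a geodesic. To a geodesic of length $\ell$ we assign the number $\cosh(\ell/2)$. To $q_j$ we assign $-\cos\pi a_j$, the cosine of half the cone angle. Let $c,c',c''$ be the three numbers.

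The anti-holomorphic involution which preserves the three ends is an isometry, by uniqueness of the metric on the double. So the pair of pants consists of two congruent convex polygons, glued along three seams. In the hyperboloid model, the unit normals of the seams have inner products $-c,-c',-c''$. Their Gram determinant $1-c^2-c'^2-c''^2-2cc'c''$ is negative, so three such lines exist and are unique up to isometry.

Suppose that $c$ belongs to a geodesic and $c'$ to a cone point. By hyperbolic trigonometry \cite[Chapter~2]{Bu}, the signed distance $d$ of the corresponding vertex from the corresponding common perpendicular satisfies
\begin{equation}\label{eq:dist}
\sinh d=\frac{c''+cc'}{\sqrt{(c^2-1)(1-c'^2)}} .
\end{equation}
The lines and perpendiculars bound a polygon of the required shape exactly if all these distances are positive. Accordingly, $\wh\Lambda$ is defined as the set of $\ell\in[0,\infty)^N$ such that
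\begin{equation}\label{eq:Lambda}
c''+cc'>0
\end{equation}
in every pair of pants of $P$, whenever $c$ belongs to a curve and $c'$ to a puncture. If $c'$ belongs to a cusp, the condition is automatic.

We record three properties of these inequalities.
\begin{itemize}
\item They persist when the weights increase, so they hold on $\wh\Lambda$ for all $\ba(t)$.
\item They are linear in the numbers $\cosh(\ell^i/2)$, so $\Lambda$ is empty or contractible.
\item If $\wh\Lambda\neq\emptyset$, then $0\in\wh\Lambda$. Indeed, for a pair of pants with two punctures, the sum of the two inequalities gives $c'+c''>0$.
\end{itemize}

Fix an orientation reversing involution of $\Sigma$ which fixes the punctures and preserves every curve and every pair of pants of $P$. We measure twists from the position symmetric under this involution. Gluing pairs of pants with weights $\ba(t)$ defines a smooth map
$$
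G:\Lambda\times\R^N\times I\to\cU_P,\qquad (\ell,\tau,t)\mapsto(G_t(\ell,\tau),t).
$$

\begin{proposition}\label{pr:G}
The map $G$ is an open embedding, and $G_t^*\omega_t=\sum d\ell^i\wedge d\tau^i$. On its image, $y_{\gamma_i}=(\ell^i)^2/2$ and $T_{\gamma_i}=\ell^i\pt/\pt\tau^i$. If $\ell$ stays in a compact subset of $\wh\Lambda$, then $\lambda_{\gamma_i}\le C\ell^i$ with a uniform constant $C$.
\end{proposition}

\begin{proof}
By \eqref{eq:GB} a closed geodesic is not light, which gives the formula for $y_{\gamma_i}$. The one for $T_{\gamma_i}$ holds by definition.

We argue as in \cite{W2,AS}. By Theorem~\ref{th:dual}, the form $G_t^*\omega_t-\sum d\ell^i\wedge d\tau^i$ has only terms $d\ell^i\wedge d\ell^k$. Being closed, it is independent of $\tau$. The involution reverses the sign of $\omega_t$ and fixes the surfaces with $\tau=0$, so the difference vanishes. In particular $G$ is a local diffeomorphism. It is injective because an isotopy class contains at most one smooth closed geodesic: geodesic bigons and annuli without punctures contradict the Gauss-Bonnet formula.

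The Gram determinants remain negative on $\wh\Lambda\times I$. Hence the polygons vary continuously on this set, a side of length zero being an ideal vertex. On compact subsets the geodesics $\gamma_i$ therefore have embedded collars of a fixed width. The modulus $m$ of such a collar is a fixed multiple of $1/\ell^i$, and $\lambda_{\gamma_i}\le\pi/m$ by the Schwarz lemma.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:sharp}.}
Take a pants decomposition of the closed surface and replace one curve by parallel curves $\gamma_1,\ldots,\gamma_{n+1}$, with $q_j$ between $\gamma_j$ and $\gamma_{j+1}$. Write $c_i=\cosh(\ell^i/2)$. Fix $c_2$ such that $c_2\cos\pi a_j>1$ for $j=1,2$. Keeping the remaining lengths fixed, let
$$
c_1\searrow c_2\cos\pi a_1,\qquad c_3=\cdots=c_{n+1}\searrow c_2\cos\pi a_2 .
$$
Close to the limit these length vectors satisfy \eqref{eq:Lambda}, and they converge in $\R^N_{>0}$. Fix the twists so that the seams from $q_1$ and $q_2$ meet $\gamma_2$ at the same point. By \eqref{eq:dist} the distance between $q_1$ and $q_2$ tends to zero. So the surfaces leave every compact subset of $\cT$, whereas their coordinates converge. \qed

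\section{Degenerating families}\label{sec:deg}
Let $\Gamma$ be the group of mapping classes which fix each puncture. Let $\oT$ be the augmented \tei space with the {\it classical} \wp distance, i.e.\ the one for weights equal to one. We use the following facts \cite{Ma,W3,Ya,HK}.
\begin{itemize}
\item The space $\oT$ is a complete CAT(0) space, in which $\cT$ is convex and dense. The group $\Gamma$ acts by isometries with compact quotient.
\item Let $M$ be the system of curves pinched at $z\in\oT$. Then $\Z^M$ has finite index in the stabilizer $\Gamma_z$. A small ball about $z$ is disjoint from its translates under $\Gamma\setminus\Gamma_z$, and on it the functions $\lambda_\beta$, $\beta\notin M$, have a common positive lower bound.
\item If $X_k\to z$, then $\lambda_\gamma(X_k)\to0$ for $\gamma\in M$, and the complete metrics converge smoothly on compact subsets of the punctured components of $\Sigma\setminus M$.
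\end{itemize}

Let $h$ be the complete hyperbolic metric of $X'$, and write $g_t=e^{2v}h$. By the Ahlfors-Schwarz lemma $v\le0$, so that $\Delta_hv=e^{2v}-1\in[-1,0]$.

\begin{lemma}\label{le:grad}
There is a constant, depending only on $p$ and $n$, which bounds the Euclidean gradient of $v$ at the center of every holomorphically embedded unit disk in $X'$.
\end{lemma}

\begin{proof}
For $c<c'$ put $f=\min(\max(v,c),c')-c$. This function vanishes near the cone points, while $v$ and $|dv|_h$ are bounded near the cusps. Integration by parts gives
\begin{equation}\label{eq:level}
\int_{\{c<v<c'\}}|dv|^2=-\int f\Delta_hv\,dA_h\le2\pi(2p-2+n)(c'-c).
\end{equation}
On the disk of radius $1/2$ the Euclidean Laplacian of $v$ is universally bounded, by the Schwarz lemma. Hence $v=\re F+v_0$ there, with $F$ holomorphic and $v_0$ universally bounded in $C^1$. By Bloch's theorem the image of $F$ contains a disk whose radius $R$ is at least a universal multiple of $|F'(0)|$. We integrate $|F'|^2$ over the preimage of this disk and apply \eqref{eq:level}. The result is $\pi R^2\le C(R+1)$, which bounds $R$.
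\end{proof}

In the standard collar of a short $h$-geodesic of length $\lambda$ we use the coordinate $w=\sigma+\ii\,\vartheta$, $\vartheta\in\R/\Z$, with $h=\lambda^2\cos^{-2}(\lambda\sigma)|dw|^2$. The collar contains all loops $\{\sigma=\mathrm{const}\}$ of $h$-length at most two. The $h$-area between the core and such a loop is at most the $h$-length of the loop.

For fixed weights, the limits of conical metrics correspond to Hassett's weighted stable curves \cite{Ha,AN}. We need a version with varying weights which also describes the collars.

\begin{proposition}\label{pr:limit}
Let $X_k\to z\in\oT$ and $t_k\to t$, and let $M$ be pinched at $z$. After passing to a subsequence, the metrics $g_{t_k}$ on $X_k$ have the following properties.
\begin{itemize}
\item[(i)] Write them as $e^{2u_k}|dw|^2$ in the collar of $\gamma\in M$. Then $u_k(0)\to-\infty$, and $u_k-u_k(0)\to\pm\kappa_\gamma(t)\sigma$ smoothly on compact subsets of the infinite cylinder.
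\item[(ii)] Let $Y$ be a component of $\Sigma\setminus M$ which lies in no disk $D$ with $\pt D\in M$ and $a_t(D)\le1$. Then the metrics converge smoothly on compact sets to a conical hyperbolic metric on $Y$. Its weight at $q_j$ is $a_j(t)$. Its weight at a node is $a_t(D)$ if the opposite side is a disk $D$ with $a_t(D)<1$, and one otherwise.
\end{itemize}
\end{proposition}

\begin{proof}
In a collar, $\Delta u_k=e^{2u_k}$ tends to zero locally uniformly, since $v_k\le0$. By Lemma~\ref{le:grad}, a subsequence of $u_k-u_k(0)$ converges to a harmonic function with bounded gradient on the cylinder. Such a function is a multiple of $\sigma$. For an end $e$ of a component $Y$, let $\sigma$ increase away from $Y$, and write the limit as $K_e\sigma$. The two ends at a curve of $M$ have opposite values.

The total geodesic curvature of $\{\sigma=\mathrm{const}\}$ is $K_k(\sigma)=\int_0^1\pt_\sigma u_k\,d\vartheta$, and $K_k(0)\to K_e$. The increments of $K_k$ are areas. Hence
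\begin{equation}\label{eq:flux}
|K_k(\sigma)-K_k(0)|\le\rho\quad\text{on all loops of $h$-length at most $\rho\le1$.}
\end{equation}

Choose a base point $o_Y$ in each component. By Lemma~\ref{le:grad}, $v_k-v_k(o_Y)$ is bounded on compact subsets of the punctured component. For a subsequence, either $v_k$ converges smoothly there, or $v_k\to-\infty$. In the second case we say that $Y$ {\it collapses}. Let $A_Y$ be the limit of the area of $Y$, cut off at the core geodesics. It vanishes if $Y$ collapses, because $g\le h$. By \eqref{eq:GB},
\begin{equation}\label{eq:balance}
\sum_{e}K_e=2\pi\big(\chi(Y)-a_t(Y)\big)+A_Y .
\end{equation}

If $K_e>0$, we draw an arrow from $Y$ to the component $Y'$ on the other side. Apply \eqref{eq:flux} with $\rho<K_e$. Between the two loops of $h$-length $\rho$, the mean of $u_k$ increases by an amount which tends to infinity. Thus $v_k(o_{Y'})-v_k(o_Y)\to+\infty$. It follows that $Y$ collapses and that the arrows form no oriented cycle.

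\smallskip
\noindent{\it Claim. If $K_e>0$, then the curve at $e$ bounds a disk $D$ on the side of $Y$, and $K_e=2\pi(1-a_t(D))$.}
\smallskip

By induction we may assume this for all arrows which end at $Y$. Attach the corresponding disks to $Y$, and call the result $\wh Y$. Then \eqref{eq:balance} becomes
$$
\sum_{K_e\geq0}K_e=2\pi\big(\chi(\wh Y)-a_t(\wh Y)\big)+A_Y .
$$
If $Y$ collapses, we get $\chi(\wh Y)\geq a_t(\wh Y)$. By \eqref{eq:weights}, $\wh Y\neq\Sigma$. Nor is $\wh Y$ an annulus without punctures. So $\wh Y$ is a disk of weight at most one, and the sum has a single term. This proves the claim. It also shows that the components in (ii) do not collapse.

Conversely, if $\gamma\in M$ bounds a disk of weight less than one, then $K_e>0$ for its inner end by \eqref{eq:GB}. Hence $|K_e|=\kappa_\gamma(t)$ in all cases, which is (i).

An isolated singularity of a hyperbolic metric is a cone point or a cusp \cite{He}. Its angle is the limit of the total geodesic curvatures of small loops. For the limit metric in (ii) this angle is $-K_e$ at a node, by \eqref{eq:flux}. At $q_j$ it is $2\pi(1-a_j(t))$, by \eqref{eq:GB} and $g\le h$. This proves (ii).
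\end{proof}

\begin{proposition}\label{pr:thin}
There is an $\ve_0>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\lambda_\gamma(X)\le\ve_0$ for all $\gamma\in M$, then $\{X\}\times I\subset\cU_M$.
\item[(ii)] As $\max_{\gamma\in M}\lambda_\gamma(X)\to0$, the values $y_\gamma(X,t)$, $\gamma\in M$, tend to zero. So does the \tei distance by which the twists in $[0,1]^M$ move $X$. The convergence is uniform in $X$, $t$ and $M$.
\item[(iii)] For every $\eta\in(0,\ve_0]$ there is a $c(\eta)>0$ such that $y_\gamma(X,t)\geq c(\eta)$ whenever $\lambda_\gamma(X)=\eta$ and $\lambda_\beta(X)\geq\eta$ for all $\beta\succ\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show the following. Given $m>0$, if $\lambda_\gamma$ is small enough, then the standard collar contains a circle $\sigma=f(\vartheta)$ together with a round collar of modulus $m$, such that
\begin{equation}\label{eq:graph}
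\|f\|_{C^3}\le1/m,\qquad |L^2-K^2+\kappa_\gamma(t)^2|\le1/m .
\end{equation}
Consider a sequence of counterexamples with $\lambda_\gamma\to0$. After applying mapping classes and passing to a subsequence, $\gamma$ is fixed and Proposition~\ref{pr:limit}(i) applies. The rescaled metrics converge to the flat metric $e^{\pm2\kappa\sigma}|dw|^2$, where $\kappa=\kappa_\gamma(t)<2\pi$.

In this metric $\{\sigma=0\}$ has constant curvature, and the linearized curvature operator $-(d^2/d\vartheta^2+\kappa^2)$ is invertible on functions of mean zero. The implicit function theorem provides circles $\sigma=f_k(\vartheta)$ with $f_k\to0$. For these, $L\to0$ and $|K|\to\kappa$. Their rescaled Fermi coordinates converge to those of the flat metric, which cover the whole cylinder. So they have round collars of arbitrarily large modulus, a contradiction.

The numbers $\kappa_\gamma(t)$ are bounded away from $2\pi$. For large $m$, the values $K^2-L^2$ in \eqref{eq:graph} are therefore bounded away from $4\pi^2$, and the circles are regular. We choose $\ve_0$ accordingly, and so small that curves of length at most $\ve_0$ have disjoint standard collars. This gives (i). Statement (ii) follows from \eqref{eq:graph} and from \eqref{eq:shear} with $|\psi'|\le2/m$.

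Suppose that (iii) fails. As before, we obtain $X_k\to z$ and $t_k\to t$ with $y_{\gamma_k}\to0$ and $\lambda_{\gamma_k}=\eta$. The curves $\gamma_k$ are disjoint from the pinched system and have bounded length. So we may assume that $\gamma_k=\gamma$ is a fixed curve in a component $Y$. If $Y$ were contained in a disk $D$ with $a_t(D)\le1$ and pinched boundary $\beta$, we would have $\beta\succ\gamma$ and $\lambda_\beta\to0$, contrary to the hypothesis.

Thus Proposition~\ref{pr:limit}(ii) applies. By \eqref{eq:graph}, a subsequence of the circles converges in $C^2$ to a regular circle of the limit metric, which represents a curve of $Y$. If this circle bounds a disk of weight less than one in $Y$, then $\gamma$ bounds a disk of the same $\ba(t)$-weight in $\Sigma$. Hence the number \eqref{eq:kappa} computed in $Y$ is at most $\kappa_\gamma(t)$. Proposition~\ref{pr:iso} now gives $\lim y_{\gamma}>0$, a contradiction.
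\end{proof}

\section{Variation of the weights}\label{sec:var}
The thick part $\cT_\eta=\{\lambda_\gamma\geq\eta\text{ for all }\gamma\}$ is compact modulo $\Gamma$, by Mumford's criterion. Norms will refer to the \tei metric. Its distance $d_T$ is proper and bounds a multiple of the classical \wp distance \cite{Li}. We fix a point $X_0\in\cT$. The symbol $d$ denotes the exterior derivative on $\cT$, and $\mathbf d$ the one on $\cT\times I$.

The main result of this section is the following.

\begin{theorem}\label{th:alpha}
There are an $\ve\in(0,\ve_0)$ and a smooth family $\alpha_t$, $t\in I$, of $\Z^P$-invariant $1$-forms on $\cT$ such that
\begin{itemize}
\item[(A)] $d\alpha_t=\pt_t\omega_t$;
\item[(B)] $\alpha_t(T_\gamma)=\pt_ty_\gamma$ on $\{\lambda_\gamma<\ve\}$, for every curve $\gamma$;
\item[(C)] $\|\alpha_t\|\le C_\eta\,(1+d_T(X_0,\cdot))$ on $\cT_\eta$, for every $\eta>0$.
\end{itemize}
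\end{theorem}

In terms of the form $\Omega=\omega_t+dt\wedge\alpha_t$ on $\cT\times I$, the equations in (A) and (B) read
\begin{equation}\label{eq:Omega}
\mathbf d\Omega=0,\qquad \Omega(T_\gamma,\cdot)=-\mathbf dy_\gamma .
\end{equation}
We first solve them near a point of $\oT$. Then we glue the solutions by the usual \v Cech-de Rham procedure, and estimate the constants of integration.

Let $z\in\oT$, with pinched system $M=M_z$. Let $B(z,r)$ be the open ball in $\oT$, and $B^\circ(z,r)$ its intersection with $\cT$. Choose $r_0$ such that $B(z,r_0)$ is disjoint from its translates under $\Gamma\setminus\Gamma_z$, and such that on this ball
$$
\lambda_\gamma<\ve_0\quad(\gamma\in M),\qquad\lambda_\beta\geq\ve_z>0\quad(\beta\notin M).
$$
The group $\Z^M$ fixes $z$. By Proposition~\ref{pr:thin}(ii) we can therefore choose radii $r_1,r_2,r_3$ such that, for $m=0,1,2$, we have $r_{m+1}\le r_m/2$ and
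\begin{equation}\label{eq:radii}
\R^M\cdot\big(B^\circ(z,r_{m+1})\times I\big)\subset B^\circ(z,r_m/2)\times I .
\end{equation}

\begin{lemma}\label{le:local}
On $B^\circ(z,r_1)$ there is a smooth $\Gamma_z$-invariant family $\alpha_t^z$ with $d\alpha^z_t=\pt_t\omega_t$ and $\alpha^z_t(T_\gamma)=\pt_ty_\gamma$ for all $\gamma\in M$.

On $\cT\times I$ there is a smooth $\Gamma_z$-invariant function $\psi_z\geq0$ which is positive over $B^\circ(z,r_3)$, vanishes outside $B^\circ(z,r_2/2)$, and is invariant under $\R^M$.
\end{lemma}

\begin{proof}
The set $B^\circ(z,r_0)$ is convex, hence contractible. So for each $t$, the twist orbit of a point of $B^\circ(z,r_1)$ defines a homotopy equivalence
$$
\R^M/\Z^M\to Q=B^\circ(z,r_0)/\Z^M .
$$
The form $\omega_t$ vanishes on this orbit by Theorem~\ref{th:dual}, so it is exact on $Q$. A fixed smooth homotopy equivalence with the torus, together with the Green operator of the torus, provides primitives $\beta_t$ which are smooth in $t$. It also provides closed $1$-forms $\eta_\gamma$ on $Q$ whose periods are dual to the basis of $\Z^M$.

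Consider the closed forms $\omega_t+dt\wedge\pt_t\beta_t$ and $\eta_\gamma$ on the invariant open set $\R^M\cdot(B^\circ(z,r_1)\times I)$. We average them over $\R^M/\Z^M$ and obtain closed invariant forms $\ol\Omega$ and $\ol\eta_\gamma$. The first one restricts to $\omega_t$ for fixed $t$, and $\ol\eta_\gamma(T_{\gamma'})=\delta_{\gamma\gamma'}$.

The $1$-form $\ol\Omega(T_\gamma,\cdot)+\mathbf dy_\gamma$ is closed and vanishes for fixed $t$. On $B^\circ(z,r_1)\times I$ it thus equals $c_\gamma(t)\,dt$. Then
$$
\Omega=\ol\Omega+\sum_{\gamma\in M}c_\gamma(t)\,dt\wedge\ol\eta_\gamma
$$
satisfies \eqref{eq:Omega} for $\gamma\in M$. Finally we average over the finite group $\Gamma_z/\Z^M$.

For $\psi_z$, take a smooth $\Gamma_z$-invariant function $\geq0$ on $\cT$ which is positive exactly on $B^\circ(z,r_3)$. Average it over $\R^M/\Z^M$ on $\cU_M$. By \eqref{eq:radii} the result extends smoothly by zero.
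\end{proof}

\noindent{\it Proof of Theorem~\ref{th:alpha}.}
Let $o\in\oT$ be the point at which all of $P$ is pinched. It is fixed by $\Z^P$. Choose a finite union $J\ni o$ of $\Gamma$-orbits such that the balls $B(j,r_3(j))$, $j\in J$, cover $\oT$. All of the above data are chosen $\Gamma$-equivariantly. Put $B_j=B(j,r_2(j))$, and let $\ve$ be smaller than $\ve_0$ and all $\ve_j$.

The functions $\chi_j=\psi_j/\sum_k\psi_k$ form an equivariant partition of unity on $\cT\times I$. If $\lambda_\gamma<\ve$ at a point of $B_j$, then $\gamma\in M_j$. Hence
\begin{equation}\label{eq:basic}
T_\gamma\chi_j=0\quad\text{on }\{\lambda_\gamma<\ve\},\text{ for all $j$ and $\gamma$.}
\end{equation}
Put $\delta=\min_jr_2(j)/2$. A ball of radius $\delta$ meets at most one $B_j$ from each orbit. So the covering $\{B_j\}$ is locally finite. By cocompactness, its nerve $\mathcal N$ has finitely many simplices modulo $\Gamma$. All intersections of the $B_j$ are convex, so $\mathcal N$ is homotopy equivalent to $\oT$ and hence contractible.

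\smallskip
\noindent{\it The cocycle.} Let $(j,k)$ be an edge of $\mathcal N$. On the convex set $B^\circ(j,r_1)\cap B^\circ(k,r_1)$ we write
$$
\alpha^j-\alpha^k=df_{jk},
$$
with $f_{jk}$ smooth in $(X,t)$. For $\gamma\in M_j\cap M_k$ we have $T_\gamma f_{jk}=0$.

An element of $\Gamma_j\cap\Gamma_k$ changes $f_{jk}$ by a function of $t$, and this defines a homomorphism to $C^\infty(I)$. It vanishes on the Dehn twist along $\gamma\in M_j\cap M_k$, since by \eqref{eq:radii} the $T_\gamma$-orbit of a point of $B_j\cap B_k\cap\cT$ stays in the domain of $f_{jk}$. These twists generate $\Z^{M_j}\cap\Z^{M_k}$, which has finite index in $\Gamma_j\cap\Gamma_k$. So the homomorphism is zero.

The vertices $j$ and $k$ lie in different orbits. We can therefore choose the $f_{jk}$ equivariantly, with $f_{kj}=-f_{jk}$ and $f_{jj}=0$. Now
$$
c_{jkl}=f_{jk}+f_{kl}+f_{lj}\in C^\infty(I)
$$
is a $\Gamma$-invariant $2$-cocycle on $\mathcal N$. It takes only finitely many values.

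\smallskip
\noindent{\it Claim. The cocycle $c$ is the coboundary of a $\Z^P$-invariant cochain $e_{jk}\in C^\infty(I)$ with $\sup_I|e_{jk}|\le C(1+\dist(o,j))$.}
\smallskip

Since $\mathcal N$ is contractible, $c$ is the coboundary of some cochain $e^0$. The value of $e^0$ on a $1$-cycle is the value of $c$ on any filling, so it is $\Gamma$-invariant.

Choose an equivariant map $\pi:\oT\to J$ which is the identity on $J$ and satisfies $\dist(x,\pi(x))<r_3(\pi(x))$. This is possible because the stabilizer of a point of $B_j$ fixes $j$. Any set of diameter at most $\delta$ is mapped by $\pi$ to the vertices of a simplex.

Given $j,k\in J$, subdivide the geodesic from $j$ to $k$ into steps of length $\delta/2$, the last one possibly shorter. Applying $\pi$ gives an edge path $\pi_{jk}$. For an edge $(j,k)$ we put
$$
e_{jk}=e^0\big(\pi_{oj}+(j,k)-\pi_{ok}\big).
$$
This cochain is $\Z^P$-invariant and differs from $e^0$ by a coboundary.

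The cycles $(j,k)-\pi_{jk}$ fall into finitely many orbits, so $e^0$ is bounded on them. It remains to fill the cycle $\pi_{oj}+\pi_{jk}-\pi_{ok}$. Let $x^l$ be the subdivision points from $j$ to $k$; their number is bounded. Let $x^l_m$ be the nearest point to $x^l$ in the closed ball of radius $m\delta/2$ about $o$. In a CAT(0) space, projections to closed convex sets do not increase distances. Hence every quadruple
$$
x^l_m,\quad x^{l+1}_m,\quad x^l_{m+1},\quad x^{l+1}_{m+1}
$$
has diameter at most $\delta$. The image of this grid under $\pi$ fills the cycle with at most $C(1+\dist(o,j))$ triangles. The claim follows.

\smallskip
\noindent{\it Gluing.} The functions $f_{jk}-e_{jk}$ form a cocycle. Over $B_j\cap\cT$ put $F_j=\sum_k\chi_k(f_{jk}-e_{jk})$. Then $F_j-F_l=f_{jl}-e_{jl}$, so the expressions
\begin{equation}\label{eq:glue}
\alpha=\alpha^j-dF_j=\alpha^j-\sum_kd(\chi_kf_{jk})+\sum_ke_{jk}\,d\chi_k
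\end{equation}
define a global $\Z^P$-invariant family, which satisfies (A).

At a point with $\lambda_\gamma<\ve$, all indices $k$ which contribute to \eqref{eq:glue} have $\gamma\in M_k$, and also $\gamma\in M_j$. By \eqref{eq:basic}, $T_\gamma F_j=0$ there. This gives (B).

The forms $\alpha^j$, $d(\chi_kf_{jk})$ and $d\chi_k$ are $\Gamma$-equivariant, and they are continuous on the closure of $B_j\cap\cT$ in $\cT$. So they are uniformly bounded over $B_j\cap\cT_\eta$. Together with the claim this gives (C). \qed

\section{Computation of the symplectic form}\label{sec:proof}
Let $\alpha_t$ be any family as in Theorem~\ref{th:alpha}. Define vector fields $V_t$ on $\cT$ by $\omega_t(V_t,\cdot)=-\alpha_t$. Then $\pt_t+V_t$ spans the kernel of $\Omega$. By \eqref{eq:Omega},
\begin{equation}\label{eq:conserved}
(\pt_t+V_t)\,y_\gamma=0\quad\text{on }\{\lambda_\gamma<\ve\}.
\end{equation}

\begin{lemma}\label{le:conf}
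For every $\eta>0$ there is an $\eta'>0$ with the following property. If $\lambda_\beta\geq\eta$ for all $\beta\succeq\gamma$ at one point of an integral curve of $V_t$, then $\lambda_\gamma\geq\eta'$ on the whole integral curve.
\end{lemma}

\begin{proof}
We use induction on the length of the longest chain above $\gamma$. So we may assume that $\lambda_\beta\geq\eta_1$ on the whole integral curve for all $\beta\succ\gamma$. Here $\eta_1$ depends only on $\eta$, and we take $\eta_1<\min(\eta,\ve)$.

Every maximal time interval on which $\lambda_\gamma<\eta_1$ has an end point at which $\lambda_\gamma=\eta_1$. At this point $y_\gamma\geq c(\eta_1)$, by Proposition~\ref{pr:thin}(iii). By \eqref{eq:conserved} the same inequality holds throughout the interval. Proposition~\ref{pr:thin}(ii) now bounds $\lambda_\gamma$ from below.
\end{proof}

\noindent{\it Proof of Theorem~\ref{th:main}.}
By Lemma~\ref{le:conf} every integral curve stays in some thick part. There the forms $\omega_t$ are uniformly non-degenerate, so (C) gives $\|V_t\|\le C(1+d_T(X_0,\cdot))$. By Gronwall's inequality the curve stays in a compact set. Hence every integral curve is defined on all of $I$.

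Let $\Phi:\cT\to\cT$ be the flow from time $1$ to time $0$. It is a diffeomorphism which commutes with $\Z^P$. By (A) we have $\pt_t\omega_t+\mathcal L_{V_t}\omega_t=0$, so that $\Phi^*\omega_0=\omega_1=\omega^{WP}_\ba$.

For the weights $\mathbf b$ all cone angles are less than $\pi$. The classical \fn coordinates $(\ell_0,\tau_0)$ are then a diffeomorphism onto $\R^N_{>0}\times\R^N$, and $\omega_0=\sum d\ell_0^i\wedge d\tau_0^i$ (see \cite{TWZ,AS}, or Proposition~\ref{pr:G} for the formula). The coordinates
$$
(\ell,\tau)=(\ell_0,\tau_0)\circ\Phi
$$
have the required properties. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{th:geom}.}
We first show that (b) holds for every choice of $\alpha_t$. Let $\gamma=\gamma_i$, and suppose that $\lambda_\beta(X)>\eta$ for all $\beta\succ\gamma$. By Lemma~\ref{le:conf} these lengths stay above some $\eta_1=\eta_1(\eta)<\ve$ on the integral curve through $(X,1)$.

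By Proposition~\ref{pr:thin}(ii) there is a $\delta<\eta_1$ such that $\lambda_\gamma<\delta$ implies $y_\gamma<c(\eta_1)$. Let $\lambda_\gamma(X)<\delta$. By \eqref{eq:conserved} and Proposition~\ref{pr:thin}(iii), the integral curve never reaches $\lambda_\gamma=\eta_1$. So $y_\gamma$ is constant on it. At time $0$ we may compute $y_\gamma$ with the closed geodesic, by Lemma~\ref{le:x}. Thus
$$
y_\gamma(X,1)=y_\gamma(\Phi(X),0)=\tfrac12\,\ell^i(X)^2,
$$
which is \eqref{eq:deficit}. This identity holds on an open set. Hence the Hamiltonian vector fields $T_\gamma$ and $\ell^i\pt/\pt\tau^i$ of the two sides agree there.

To obtain (a) we modify $\alpha_t$. We may assume $\Lambda\neq\emptyset$. On the image of $G$ we use its parameters $(\ell,\tau,t)$ as coordinates and write
$$
\sum\mathbf d\ell^i\wedge\mathbf d\tau^i=\omega_t+dt\wedge\alpha_t^{FN}.
$$
By Proposition~\ref{pr:G} this form satisfies \eqref{eq:Omega} for all $\gamma_i$. Since $\Lambda$ is contractible, $\alpha^{FN}_t-\alpha_t=df$ for a smooth function $f$. We have $T_{\gamma_i}f=0$ wherever $\lambda_{\gamma_i}<\ve$.

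The Dehn twist along $\gamma_i$ changes $f$ by a function of $t$. This function is zero, because $0\in\wh\Lambda$, and for $\ell$ near $0$ the entire twist orbit lies in $\{\lambda_{\gamma_i}<\ve\}$. So $f$ is $\Z^P$-invariant.

Let $\chi(\ell)$ be a smooth function with compact support in $\wh\Lambda$, equal to one near $E$. Let $S$ be its support in the image of $G$. The inequalities $\lambda_{\gamma_i}\le C\ell^i$ on $S$ have two consequences. First, the part of $S$ over any thick part is compact modulo $\Z^P$. In particular $S$ is closed in $\cT\times I$, and $d(\chi f)$ is bounded on thick parts. Secondly, every curve $\beta\notin P$ crosses some $\gamma_i$. By the collar lemma, the lengths $\lambda_\beta$ have a common positive lower bound on $S$.

Therefore $\alpha_t+d(\chi f)$ satisfies (A), (B) and (C), with a smaller $\ve$. We use this family to define $\Phi$. It equals $\alpha_t^{FN}$ for $\ell$ near $E$, so that $t\mapsto G_t(\ell,\tau)$ is an integral curve for $\ell\in E\cap\Lambda$. Hence $\Phi(G_1(\ell,\tau))=G_0(\ell,\tau)$, which is (a). \qed

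\end{document}
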